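\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{openproblem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\vh}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ch}{Ch}

\title[Roots of polynomials: optimal dependence on the degree]
{Sobolev regularity of roots of polynomials:\\ optimal dependence on the degree}
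\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer proved that the continuous roots of a $C^{n-1,1}$-curve of monic complex polynomials of degree $n$ satisfy a $W^{1,p}$-estimate for $1\le p<n/(n-1)$, with an unspecified constant $C(n,p)$. We determine how the best constant grows with the degree. It has order $n^{3/2}/\log n$ as long as $n-(n-1)p$ stays away from zero. At the endpoint $p=n/(n-1)$ a weak type estimate holds, and its best constant has the same order. For the sum of the speeds of all roots we find the best constant up to absolute factors, uniformly in $n$ and $p$. We also prove a scale invariant estimate, whose optimal constants have order $n^{3/2}$ for one root and $n^2$ for all roots together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask how far and how fast the roots of a smooth curve of polynomials can move when the degree is large. Let $I\subseteq\R$ be a bounded open interval, let $n\ge2$, and let
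\begin{equation}\label{P}
P(t,Z)=Z^n+\sum_{j=1}^n a_j(t)Z^{n-j},\qquad a_j\in C^{n-1,1}(\overline I,\C).
\end{equation}
Put $A:=\max_j\|a_j\|_{C^{n-1,1}(\overline I)}^{1/j}$, where $\|f\|_{C^{n-1,1}}=\max_{k<n}\|f^{(k)}\|_{L^\infty}+\Lip(f^{(n-1)})$. For a fixed degree the regularity of the roots is well understood:
\begin{itemize}
\item Ghisi and Gobbino \cite{GG} found the optimal regularity of radicals.
\item Absolute continuity of the roots, for sufficiently smooth coefficients, was proved by Parusi\'nski and Rainer \cite{PR16}; see also Colombini, Orr\`u and Pernazza \cite{COP}.
\item By \cite[Theorem 1]{PR18}, every continuous root $\la$ of \eqref{P} is absolutely continuous, and
\begin{equation}\label{PR}
\|\la'\|_{L^p(I)}\le C(n,p)\max\{1,|I|^{1/p}\}\,A,\qquad 1\le p<\frac n{n-1}.
\end{equation}
\item Later work treats selections of bounded variation in several parameters \cite{PR20}, continuity of the solution map \cite{PR24}, and Lipschitz reparameterizations \cite{PR26}.
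\end{itemize}
The constant in \eqref{PR} comes from a compactness argument and an induction on the degree, and we know of no published bound for its growth in $n$. In this paper we find the order of growth.

\subsection{Main results}

Throughout, $C$ and $c$ denote positive \emph{absolute} constants, and $\asymp$ means equality up to such constants. For a continuous system $\la_1,\dots,\la_n$ of the roots of \eqref{P} set
\[
\Phi:=\max_j|\la_j'|+\frac1{\sqrt n}\sum_{j=1}^n|\la_j'|.
\]
Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. So, up to a null set, $\Phi$ does not depend on the system, and every continuous root satisfies $|\la'|\le\Phi$.

\begin{theorem}\label{main}
For every polynomial \eqref{P} and every measurable set $E\subseteq I$,
\begin{equation}\label{bound}
\int_E\Phi\,dt\le C\,\frac{n^{3/2}}{\log n}\,\max\{1,|I|^{1-1/n}\}\,A\,|E|^{1/n}.
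\end{equation}
\end{theorem}

This estimate contains \eqref{PR}, and its dependence on $n$ is optimal. To be precise, let $C(n,p)$ from now on be the best constant in \eqref{PR}. Let $C_\Sigma(n,p)$ be the best constant when $\la'$ is replaced by $\sum_j|\la_j'|$. Let $C_w(n)$ be the best constant when $p=n/(n-1)$ and the left-hand side of \eqref{PR} is replaced by the weak quasinorm $\sup_{r>0}r\,|\{|\la'|>r\}|^{1/p}$.

\begin{theorem}\label{constants}
Let $n\ge2$, $1\le p<n/(n-1)$, and $\ve:=n-(n-1)p\in(0,1]$. Then
\begin{gather}
c\,\frac{n}{\log n}\big(\sqrt n+\ve^{-1/p}\big)\le C(n,p)\le C\,\frac{n^{3/2}}{\log n}\,\ve^{-1/p},\label{Cnp}\\
C_w(n)\asymp\frac{n^{3/2}}{\log n},\qquad C_\Sigma(n,p)\asymp\frac{n^2}{\log n}\,\ve^{-1/p}.\notag
\end{gather}
\end{theorem}

In particular, if $|I|=A=1$, the largest possible length of a continuous root has order $n^{3/2}/\log n$. The logarithm reflects the fact that $A$ controls all intermediate derivatives. It disappears in the following scale invariant version, which involves only the size of the roots and the highest derivative.

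\begin{theorem}\label{invariant}
Assume that the roots of \eqref{P} are bounded by $R$ and that $|I|^n\Lip(a_j^{(n-1)})\le n!\,R^j$ for all $j$. Then, for every measurable set $E\subseteq I$,
\begin{equation}\label{inv}
\int_E\Phi\,dt\le C\,n^{3/2}R\,\big(|E|/|I|\big)^{1/n}.
\end{equation}
\end{theorem}

Theorem \ref{invariant} cannot be improved, even for polynomial coefficients of degree less than $n$ (see Section \ref{sec:examples}):
\begin{itemize}
\item a single continuous root can have length at least $c\,n^{3/2}R$;
\item the lengths of the $n$ roots can add up to at least $c\,n^2R$;
\item the exponent $1/n$ cannot be increased, as $Z^n=t$ shows.
\end{itemize}
For fixed $n$, the estimate \eqref{inv} also gives affirmative answers to Open Problems 1 and 2 of \cite{PR18}, on scale invariance and on the weak endpoint.

The closest results on large degrees that we know concern rational functions. Eremenko and Hayman \cite[Theorem 2]{EH} showed that the preimage of a circle under a rational function of degree $n$ has spherical length $O(n)$. This bounds the total length of the roots when $P$ is affine in $t$. We shall see that in this case one root has length $O(\sqrt n)$ and that this order is attained. A similar square root law, also attained on snake-like sets, holds for the boundary length of univalent rational images of the disc \cite{BF,BBF}. We do not use these results.

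\subsection{Open problems}

The two bounds in \eqref{Cnp} match when $\ve$ is bounded below, and also when $n$ is bounded. They do not match when $\ve\to0$ and $n\to\infty$ simultaneously.

\begin{openproblem}
Is the lower bound in \eqref{Cnp} sharp uniformly in $n$ and $p$?
\end{openproblem}

\begin{openproblem}
Does \eqref{inv} hold with $(\sum_j|\la_j'|^2)^{1/2}$ in place of $\Phi$? Theorem \ref{invariant} gives this with $n^{7/4}$ instead of $n^{3/2}$.
\end{openproblem}

\subsection{Strategy of the proof}

We avoid induction on the degree. We can afford to lose a factor $C^n$ in the values of $P$, since this amounts to a factor $C$ in the size of the roots.

We first treat polynomials of degree $d$ in $t$. A resultant shows that the differences of the roots together take a generic value at most $2nd$ times. A length--area argument turns this into a sharp bound for the relative motion inside clusters of roots (Proposition \ref{algebraic}).

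For a smooth curve we split the velocity $(\la_1',\dots,\la_n')$ into components, one for each dyadic size $h$ of clusters. The component of size $h$ is almost unchanged when $P$ is replaced by a nearby Taylor polynomial. To sum over infinitely many sizes, we apply Proposition \ref{algebraic} to the roots of the Taylor polynomial at $t_0$ divided by $t-t_0$, and integrate over $t_0$. This proves the case $E=I$.

It remains to gain the factor $|E|^{1/n}$ with an absolute constant (Proposition \ref{reverse}). Around a point of high speed, the distance traveled by the roots on an interval $J$ grows at least like $|J|^{1/n}$. Where it grows faster, we gain a summable factor. Where it does not, the points of high speed are confined to a single short interval (Lemma \ref{gap}), so that no loss accumulates from one scale to the next.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains notation and three elementary lemmas. Section \ref{sec:algebraic} deals with polynomial coefficients. The decomposition into scales is introduced in Section \ref{sec:scales}, and the tools for high speeds in Section \ref{sec:fast}. Theorems \ref{main} and \ref{invariant} are proved in Section \ref{sec:proof}. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{constants}.

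\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The constants $C,c$ may change from line to line. Powers of $n$ are absorbed in factors $C^n$ without comment. We write $D(z,r)$ for the closed disc and $d\mathcal L$ for planar Lebesgue measure. For $v\in\C^n$ let
\[
\|v\|:=\frac1n\sum_j|v_j|+\frac1{\sqrt n}\max_j|v_j|\le\frac2{\sqrt n}\|v\|_2 .
\]
Replacing some entries of $v$ by their mean does not increase $\|v\|$. For $S\subseteq\{1,\dots,n\}$ let $\Pi_Sv$ be the vector with entries $v_j-|S|^{-1}\sum_{i\in S}v_i$ for $j\in S$, and $0$ for $j\notin S$. Then $\Pi_S\Pi_{S'}=\Pi_S$ if $S\subseteq S'$, and
\begin{equation}\label{Pi}
\|\Pi_Sv\|\le2\|v\|,\qquad\|\Pi_Sv\|_2^2=\frac1{2|S|}\sum_{i,j\in S}|v_i-v_j|^2 .
\end{equation}

\subsection{Intermediate derivatives}

We need the following standard inequality (compare \cite[Lemma 4]{PR18}) with a constant exponential in $n$.

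\begin{lemma}\label{markov}
If $J$ is a compact interval, $f\in C^{n-1,1}(J)$, and $1\le k\le n$, then
\[
\frac{|J|^k}{k!}\|f^{(k)}\|_{L^\infty(J)}\le C^n\Big(\osc_Jf+\frac{|J|^n}{n!}\Lip(f^{(n-1)})\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $J=[0,1]$ and $f(0)=0$. Let $L=\Lip(f^{(n-1)})/n!$ and let $T$ be the Taylor polynomial of degree $n-1$ at $0$. Then $|(f-T)^{(k)}|\le\binom nk k!\,L$, and $|T|\le\osc_Jf+L$ on $J$. By Bernstein's growth inequality, $|T|\le C^n(\osc_Jf+L)$ on $D(0,2)$. Now apply Cauchy's estimates to $T$.
\end{proof}

\subsection{Cartan's lemma}

For a monic polynomial $P$ with roots $\la_1,\dots,\la_n$ and for $h>0$ put
\[
\om_h(Z):=\prod_{j}\max\{h,|Z-\la_j|\}.
\]
Clearly $\om_{h'}\le\max\{1,h'/h\}^n\om_h$ and $\om_h(z')\le(1+|z-z'|/h)^n\om_h(z)$. By Jensen's formula,
\begin{equation}\label{jensen}
\om_h(z)\le\max_{D(z,h)}|P|\le2^n\om_h(z).
\end{equation}
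The next lemma is a version of Cartan's lemma; cf.\ \cite[Lecture 11]{Levin}.

\begin{lemma}\label{cartan}
Let $\gamma\ge1$. The roots can be covered by disjoint discs $D_i$ of radii $h(k_i/n)^\gamma$, where $k_i$ is the number of roots in $D_i$, such that $|P|\ge(2e^\gamma)^{-n}\om_h$ outside these discs.
\end{lemma}

\begin{proof}
Let $r_k=\frac h2(k/n)^\gamma$. Take the largest $k$ such that some disc of radius $r_k$ contains $k$ roots. Select this disc, give these roots the rank $k$, remove them, and repeat. If $D(Z,r_k)$ contains $k$ roots, the first of them to be removed has rank at least $k$, so $Z$ lies in the double of a selected disc. Outside the doubled discs we therefore have $|P|/\om_h\ge\prod_k(r_k/h)\ge(2e^\gamma)^{-n}$. Two intersecting discs of radii $2r_k$ and $2r_l$ lie in one disc of radius $2r_{k+l}$. Merge discs in this way until they are disjoint.
\end{proof}

\subsection{Annuli in the complement of a finite set}\label{ssec:annuli}

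Let $X\subseteq\C$ be finite, $|X|\ge2$, and let $\delta(z):=\dist(z,X)$. For $t\in\R\setminus X$ let $x=x(t)$ be a nearest point of $X$ (the first one in a fixed order), and put
\[
u(t):=\min_{x'\in X\setminus\{x\}}\big|\log\big(|x-x'|/\delta(t)\big)\big|.
\]
So the annulus $e^{-u(t)}\delta(t)<|z-x|<e^{u(t)}\delta(t)$ does not meet $X$.

\begin{lemma}\label{annuli}
For $q\ge1$ we have $\int_\R e^{-u(t)/q}\,\delta(t)^{-1}dt\le Cq|X|$.
\end{lemma}

\begin{proof}
Number the points of $X$ so that each $x_i$ is farthest from its predecessors, and let $r_i$ be its distance from them, with $r_1=\infty$. If $u(t)\le4$, there is $x'\in X$ with $y:=|x-x'|\asymp\delta(t)$. Every point of $X$ is within $y/3$ of some $x_i$ with $r_i>y/3$. For $x$ and $x'$ this gives two distinct points, and the later one, $x_i$, satisfies $y/3<r_i\le5y/3$. Hence $|t-x_i|\le Cr_i$ and $\delta(t)\ge cr_i$. So these $t$ contribute at most $C|X|$.

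If $u(t)>4$, let $Y=X\cap D(x,\delta(t))$, $a=\diam Y$, and $b=\dist(Y,X\setminus Y)\le\infty$. Then $a<b$. Any two subsets of $X$ with this property are nested or disjoint, so there are at most $2|X|$ of them. Fix $Y$ and $x_Y\in Y$, and let $s=|t-x_Y|$. Then $\delta(t)\le s\le2\delta(t)$, $a\le s\le b$, and $e^{-u(t)}\le\max\{2a/s,s/b\}$. Thus the points $t$ belonging to $Y$ contribute at most $C\int_a^b\big((2a/s)^{1/q}+(s/b)^{1/q}\big)\,ds/s\le Cq$.
\end{proof}

\section{Clusters of roots for polynomial coefficients}\label{sec:algebraic}

In this section $T(t,Z)$ is a complex polynomial, not necessarily monic, of degree $n$ in $Z$ and at most $d\ge1$ in $t$. We assume that its discriminant with respect to $Z$ is not identically zero. Off a finite set of $t\in\C$ it has $n$ simple, locally holomorphic roots $\mu=(\mu_1,\dots,\mu_n)$. We write $\mu_S=\{\mu_j:j\in S\}$.

\begin{proposition}\label{algebraic}
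For $Q\ge2$ and $h>0$ let $V(t)$ be the maximum of $\|\Pi_S\mu'(t)\|$ over all $S$ with $|S|\ge n/Q$ and $\diam\mu_S(t)\le h$, and let $V(t)=0$ if there is no such $S$. Then
\[
\int_\R V\,dt\le Q^\nu d\,h,
\]
where $\nu\ge1$ is an absolute constant.
\end{proposition}

\begin{proof}
By scaling we may assume that $h=1$. In this proof $\lesssim$ denotes an inequality up to a factor $Q^C$. Put $w_{ij}=\mu_i-\mu_j$. Sums over pairs are taken over $i\ne j$.

\subsubsection*{Step 1: The exceptional set}
The resultant of $T(t,Z)$ and $T(t,Z+w)$ with respect to $Z$ has degree at most $2nd$ in $t$. So, for all but finitely many $w$, the equations $w_{ij}(t)=w$ have at most $2nd$ solutions $(t,i,j)$. By the area formula,
\begin{equation}\label{area}
\int_\C\sum_{i,j}\kappa(w_{ij})|w_{ij}'|^2\,d\mathcal L\le2nd\int_\C\kappa\,d\mathcal L
\end{equation}
for every Borel function $\kappa\ge0$. In particular, the function
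\[
g:=\Big(\sum_{i,j}\frac{|w_{ij}'|^2}{(1+|w_{ij}|^2)^2}\Big)^{1/2}
\]
satisfies $\int_\C g^2\,d\mathcal L\le2\pi nd$.

Fix a generic $w_0\in[1,2]$. Let $X_0$ consist of $0$, $1$, the zeros of the leading coefficient and of the discriminant, and the solutions of $w_{ij}=w_0$. Then $|X_0|\le Cnd$. Off $X_0$ each $w_{ij}$ omits $0,w_0,\infty$. By Montel's theorem it maps the disc $D(z,c\dist(z,X_0))$ into a small spherical cap. After a rotation of the sphere, the mean value inequality for its derivative gives
\[
g(z)^2\le Cr^{-2}\int_{D(z,r)}g^2\,d\mathcal L\qquad\text{for }0<r<\dist(z,X_0).
\]

Let $\eta=Q^{-C_0}$, where the absolute constant $C_0$ is chosen in Step 2. Consider the discs $D(z,\eta/g(z))$ of radius less than $\dist(z,X_0)$. The integral of $g^2$ over each of them is at least $c\eta^2$, so their radii are bounded below. Select disjoint ones successively, each time with at most twice the infimum of the available radii. The process stops after at most $Cnd/\eta^2$ steps. Every disc of the family then meets a selected disc of at most twice its radius. Let $X$ consist of $X_0$ and the selected centers. In the notation of Section \ref{ssec:annuli},
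\begin{equation}\label{X}
|X|\le Cnd/\eta^2,\qquad g\,\delta\le3\eta\quad\text{on }\C\setminus X.
\end{equation}
By \eqref{Pi} we have $V\lesssim g/n\lesssim1/(n\delta)$. So Lemma \ref{annuli} shows that the integral of $V$ over $\{u\le4\}$ is $\lesssim d$.

\subsubsection*{Step 2: Monodromy of a cluster}
Fix $t$ with $u=u(t)>4$, and a set $S$ as in the definition of $V(t)$. Substitute $z=x+(t-x)e^\zeta$, where $x=x(t)$ and $\zeta=s+\ii\vartheta$. The roots become holomorphic functions on the strip $|s|<u$, and $\mu_j(\zeta+2\pi\ii)=\mu_{\sigma_0j}(\zeta)$ for a permutation $\sigma_0$. A dot denotes $d/d\zeta$. For $|s|\le u-1$ we have $\delta(z)\ge|z-x|/2$, so that
\begin{equation}\label{small}
\sum_{i,j}\frac{|\dot w_{ij}|^2}{(1+|w_{ij}|^2)^2}\le36\eta^2 .
\end{equation}
Since $|S|\ge n/Q$, there is an integer $1\le q\le Q$ such that $S$ meets $\sigma_0^qS$. Let $\sigma=\sigma_0^q$, and let $S^+$ be the union of the $\sigma$-orbits that meet $S$. Put $z_j=\mu_j(0)$, and let $\cN$ be the set of $j$ with $\dist(z_j,\mu_S(0))\le20Q$. We claim that $S^+\subseteq\cN$.

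If $C_0$ is large, \eqref{small} implies that
\begin{equation}\label{window}
|w_{ij}|\le50Q\qquad\text{for }i,j\in\cN,\ |s|\le1,\ |\vartheta|\le2\pi Q.
\end{equation}
Let $v_j=z_{\sigma j}-z_j$, so that $v_i-v_j=w_{ij}(2\pi\ii q)-w_{ij}(0)$. By \eqref{small}, \eqref{window} and the Cauchy--Schwarz inequality, $\sum_{i,j\in\cN}|v_i-v_j|\le CQ^3n\eta$. If $v$ is the mean of the $v_j$ over $S$, and $C_0$ is large, it follows that
\begin{equation}\label{drift}
\sum_{j\in\cN}|v_j-v|\le1 .
\end{equation}
This fixes $C_0$. Since $S$ meets $\sigma S$, we get $|v|\le2$. Moreover,
\begin{equation}\label{orbit}
|z_{\sigma^mj}-z_j-mv|\le1\quad\text{if }j,\sigma j,\dots,\sigma^{m-1}j\text{ are distinct and lie in }\cN.
\end{equation}

Let $S'$ be the set of $j\in S$ whose orbit leaves $\cN$, and suppose that $S'\ne\emptyset$. By \eqref{orbit}, the first exit time $m\le n$ of any $j\in S'$ satisfies $m|v|\ge19Q$. In particular, $|v|\ge19Q/n$. The $v_j$ sum to zero over each orbit. So, by \eqref{drift}, the orbits contained in $\cN$ have at most $1/|v|\le|S|/2$ elements in total. Thus $|S'|\ge n/(2Q)$. Choose $m_1$ with $4\le m_1|v|\le6$. By \eqref{orbit}, the sets $\sigma^{lm_1}S'$, $0\le l\le3Q$, are pairwise disjoint. Together they have more than $n$ elements. This contradiction proves the claim.

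Since $S^+$ is $\sigma$-invariant, \eqref{window} holds for $i,j\in S^+$, $|s|\le1$, and all $\vartheta$. Schottky's theorem, in the form given by Ahlfors \cite{Ahlfors}, says that a holomorphic function $w$ on the unit disc which omits $0$ and $1$ satisfies $\log|w(z)|\le3(7+\log^+|w(0)|)$ for $|z|\le1/2$. Applied to $w_{ij}/w_0$ on the discs $|\zeta-\ii\vartheta|<u$, it gives $|w_{ij}|\lesssim1$ for $i,j\in S^+$ and $|s|\le u/2$. Put $\xi=\Pi_{S^+}\mu$ and $f=\dot\xi$. Then $\xi_j(\zeta+2\pi\ii q)=\xi_{\sigma j}(\zeta)$, and by \eqref{Pi} and \eqref{small},
\begin{equation}\label{f}
\|f\|_2\lesssim n^{-1/2}\qquad\text{for }|s|\le u/2 .
\end{equation}

\subsubsection*{Step 3: Estimates along the orbits}
Fix $|s|\le1$, and let $[\,\cdot\,]$ be the $L^2$-norm on the segment $\{s+\ii\vartheta:|\vartheta|\le\pi q\}$. Let $p_j$ be the mean of the $f_i$ over the orbit of $j$. It is the derivative of a $2\pi\ii q$-periodic function, hence a series in $e^{k\zeta/q}$ with $k\ne0$. Parseval's identity and \eqref{f} for $s=\pm u/2$ give
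\begin{equation}\label{periodic}
\Big(\sum_j[p_j]^2\Big)^{1/2}\lesssim e^{-u/(2Q)}n^{-1/2}.
\end{equation}
Let $y_j=[f_j]$. For $j\in S^+$ we have $w_{\sigma^kj,j}(\zeta)=\xi_j(\zeta+2\pi\ii qk)-\xi_j(\zeta)$. So on the segment,
\begin{equation}\label{dist}
|w_{\sigma^kj,j}|\lesssim y_j+y_{\sigma j}+\dots+y_{\sigma^kj}.
\end{equation}
We use the kernel
\[
\kappa(w):=\frac1{|w|}\Big(\frac1{(1+|w|^2)^{3/4}}+\frac{\sqrt n}{(1+n|w|^2)^{3/4}}\Big),\qquad\int_\C\kappa\,d\mathcal L\le C .
\]
For an orbit $O\subseteq S^+$ let $\cK_O$ be the integral of $\sum_{i,j\in O}\kappa(w_{ij})|\dot w_{ij}|^2$ over the segment, and let $\cK(s)=\sum_O\cK_O$. We claim that
\begin{equation}\label{two}
\sum_jy_j\lesssim\sum_j[p_j]+\cK(s),\qquad\max_jy_j\lesssim\max_j[p_j]+n^{-1/2}\cK(s).
\end{equation}

For the first inequality let $Y=\sum_{j\in O}y_j$, and assume that $Y>0$. By \eqref{window} and \eqref{dist}, $\kappa(w_{ij})\gtrsim1/Y$ for $i,j\in O$. Hence
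\[
Y-\sum_{j\in O}[p_j]\le\frac1{|O|}\sum_{i,j\in O}[\dot w_{ij}]\le\Big(\sum_{i,j\in O}[\dot w_{ij}]^2\Big)^{1/2}\lesssim(Y\cK_O)^{1/2}.
\]
So $Y\lesssim\sum_{j\in O}[p_j]+\cK_O$, and we sum over the orbits.

For the second inequality let $y=y_j$ be maximal and let $O$ be the orbit of $j$. We may assume that $y>8[p_j]$. The averages $F_m=\frac1m\sum_{0\le k<m}f_{\sigma^kj}$ satisfy $[F_1]=y$ and $[F_m-p_j]\le2|O|y/m$. So $[F_m]<y/2$ for $m\ge8|O|$. Let $m$ be the least of $1,2,4,\dots$ with $[F_{2m}]<\frac y2(1+(2m)^{-1/8})$. Then
\[
[F_m]\ge y/2,\qquad[F_m-F_{2m}]\ge c\,y\,m^{-1/8},\qquad m<8|O|.
\]
In particular, each index occurs at most $16$ times among the $\sigma^kj$, $0\le k<2m$. The first inequality and \eqref{f} give $my^2\lesssim1/n$. The function $2(F_m-F_{2m})$ is the mean of the $m^2$ functions $\dot w_{\sigma^kj,\sigma^lj}$ with $k<m\le l<2m$. So the sum of their squared norms is at least $c\,m^{7/4}y^2$. For these pairs \eqref{dist} gives $|w|\lesssim my$. Hence $1+n|w|^2\lesssim m$ and $\kappa(w)\gtrsim\sqrt n\,m^{-7/4}y^{-1}$. Thus $\cK_O\gtrsim\sqrt n\,y$, and \eqref{two} is proved.

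\subsubsection*{Step 4: Integration}
By the mean value inequality, $|f_j(0)|\le C\int_{-1}^1y_j\,ds$. Also $\delta(t)\|\Pi_S\mu'(t)\|=\|\Pi_Sf(0)\|\le2\|f(0)\|$. The rectangle $|s|\le1$, $|\vartheta|\le\pi q$ covers the ring $\mathcal R(t)=\{e^{-1}\delta(t)\le|z-x|\le e\delta(t)\}$ exactly $q$ times. So \eqref{periodic} and \eqref{two} yield
\[
V(t)\lesssim\frac1{n\,\delta(t)}\Big(e^{-u(t)/(2Q)}+\int_{\mathcal R(t)}\sum_{i,j}\kappa(w_{ij})|w_{ij}'|^2\,d\mathcal L\Big).
\]
If $z\in\mathcal R(t)$, then $\delta(t)\asymp\delta(z)$ and $|t-z|\le C\delta(z)$. So for fixed $z$ the integral of $1/\delta(t)$ over these $t$ is at most $C$. By Lemma \ref{annuli}, \eqref{X} and \eqref{area}, the integral of $V$ over $\{u>4\}$ is $\lesssim d$.
\end{proof}

From now on $\gamma:=\nu+2$.

\begin{corollary}\label{G}
Let $G_{T,h}(t)$ be the maximum of $\sum_i\|\Pi_{S_i}\mu'(t)\|$ over all partitions $\{S_i\}$ of $\{1,\dots,n\}$ with $\diam\mu_{S_i}(t)\le2h(|S_i|/n)^\gamma$. Then $\int_\R G_{T,h}\,dt\le Cdh$.
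\end{corollary}

\begin{proof}
For $Q=2,4,8,\dots$ there are at most $Q$ blocks with $n/Q<|S_i|\le2n/Q$. By Proposition \ref{algebraic}, the integral is at most $\sum_QQ^{1+\nu}d\cdot2h(2/Q)^\gamma\le Cdh$.
\end{proof}

\section{Decomposition of the velocity into scales}\label{sec:scales}

Until the end of the proof of Proposition \ref{reverse} we assume that $I=[0,1]$, that the roots $\la=(\la_1,\dots,\la_n)$ of \eqref{P} are simple for all $t\in I$, and that
\begin{equation}\label{standing}
|\la_j|\le1,\qquad\Lip(a_j^{(n-1)})\le n!\,M^n,\qquad0<M\le1/K .
\end{equation}
Here $K$ is a large absolute integer, fixed in Lemmas \ref{fine} and \ref{coarse}. The estimates used to choose it require only $M\le1$. We extend the $a_j$ to $\R$ by their Taylor polynomials of degree $n-1$ at the endpoints. Put
\[
\vh:=\|\la'\|=n^{-1/2}\Phi,\qquad\rho(E):=\int_E(\vh+nM)\,dt .
\]
The function $\vh$ is continuous. Let $\om_{t,h}$ be the function $\om_h$ of the polynomial $P(t)=P(t,\cdot)$. For a polynomial $e$ of degree less than $n$ put
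\[
|e|_{t,h}:=\max_{Z\in\C}\,|e(Z)|/\om_{t,h}(Z).
\]
Considering $|Z|\le2$ and $|Z|\ge2$ separately, we see that
\begin{equation}\label{nth}
|\partial_t^nP(t')|_{t,h}\le n!\,\big(2M/\min\{h,1\}\big)^n\qquad\text{for }t\in I\text{ and a.e. }t'\in\R .
\end{equation}

\subsection{The scales}

Let $c_0=(2e^\gamma)^{-1}$. For fixed $t$ the open sets
\[
U_h:=\{Z:|P(t,Z)|<c_0^n\,\om_{t,h}(Z)\}
\]
contain the roots and increase with $h$. Each component of $U_h$ lies in one of the discs of Lemma \ref{cartan}, so its diameter is at most $2h$. Group the indices $j$ according to the component containing $\la_j(t)$. Let $\Av_h:\C^n\to\C^n$ replace each entry by the mean over its group.

Fix a power of two $h_0>4/c_0$. Then $U_{h_0/2}$ contains the unit disc, so $\Av_{h_0/2}$ takes the mean of all entries. A \emph{scale} is a number $h=2^k\le h_0$ with $k\in\mathbb Z$; sums over $h$ run over the scales. Define
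\[
\Delta_h:=\Av_{h/2}-\Av_h\quad(h<h_0),\qquad\Delta_{h_0}:=\Av_{h_0/2}.
\]
These operators depend on $t$. They have norm at most $2$, their sum is the identity, and at most $n$ of them are non-zero. Let
\[
\vh_h(t):=\begin{cases}\|\Delta_h\la'(t)\|&\text{if }\|\Delta_h\la'(t)\|\ge\vh(t)/(2n)\text{ and }\vh(t)\ge nM,\\0&\text{otherwise,}\end{cases}
\]
and $\ell_h(E):=\int_E\vh_h\,dt$. For $h>h_0$ we put $\ell_h=0$. Where $\vh\ge nM$ we have
\begin{equation}\label{sum}
\tfrac12\vh\le\sum_h\vh_h\le2n\vh .
\end{equation}
Consequently,
\begin{equation}\label{rho}
\rho(E)\le2nM|E|+2\sum_h\ell_h(E).
\end{equation}

\subsection{Perturbation}

\begin{lemma}\label{perturb}
Let $t\in I$ and let $h$ be a scale. Then $\|\Delta_h\la'\|\le C^nh\,|P_t|_{t,h}$ at $t$, where $P_t=\partial_tP$.

Let $T=P+e$ be another $C^1$-curve of monic polynomials of degree $n$. Assume that at $t$ it has simple roots $\mu$ and that $|e|_{t,h}\le(c_0/4)^n$. Then these roots can be numbered so that, at $t$, we have $|\mu_j-\la_j|\le h$ and
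\begin{equation}\label{pert}
\|\Delta_h(\mu-\la)\|\le C^nh|e|_{t,h},\qquad\|\Delta_h(\mu'-\la')\|\le C^n\big(\vh\,|e|_{t,h}+h|e_t|_{t,h}\big).
\end{equation}
If $h<h_0$, there is a partition $\{S_i\}$ with $\diam\mu_{S_i}\le2h(|S_i|/n)^\gamma$ such that
\begin{equation}\label{blocks}
\|\Delta_hv\|\le2\sum_i\|\Pi_{S_i}v\|\qquad\text{for all }v\in\C^n .
\end{equation}
\end{lemma}

\begin{proof}
Consider the ball $|b|_{t,h}<(c_0/2)^n$ in the space of polynomials $b$ of degree less than $n$. In this ball $|b|<c_0^n\om_{t,h/2}$, so all roots of $P(t)+b$ lie in $U_{h/2}$. By continuity, their number in each component does not depend on $b$. Number them $\mu_j(b)$ so that $\mu_j(b)$ and $\la_j(t)$ lie in the same component. Then $\Sigma(b):=\Av_{h/2}(\mu(b)-\la(t))$ is well defined and holomorphic on the ball, $\Sigma(0)=0$, and $\|\Sigma\|\le2h$. By Cauchy's estimates, its first and second differentials have norm at most $C^nh$ for $|b|_{t,h}\le(c_0/4)^n$. We have
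\[
\Av_{h/2}\la'=d\Sigma(0)P_t,\qquad\Av_{h/2}\mu'=d\Sigma(e)(P_t+e_t),\qquad\Delta_h=\Delta_h\Av_{h/2}.
\]
Also $h|P_t|_{t,h}\le\sum_j|\la_j'|\le n\vh$. This gives the first assertion and \eqref{pert}.

Let $S_i$ be the set of indices of the roots $\la_j$ in the $i$th disc of Lemma \ref{cartan}. This disc also contains $\mu_{S_i}$. For $h<h_0$ the operator $\Delta_h$ annihilates vectors that are constant on each $S_i$. Hence $\Delta_h=\Delta_h\sum_i\Pi_{S_i}$, which gives \eqref{blocks}.
\end{proof}

Below, $T$ is always a Taylor polynomial of $P$ with respect to $t$. It agrees with $P$ at some point of $I$, so its discriminant is not identically zero. If $T$ is the Taylor polynomial of degree $n-1$ at $t_0\in\R$, if $|t-t_0|\le x$, and if $h$ is a scale, then \eqref{nth} gives
\begin{equation}\label{remainder}
|e(t)|_{t,h}+x\,|e_t(t)|_{t,h}\le(CMx/h)^n .
\end{equation}

\begin{lemma}\label{growth}
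Let $J\subseteq I$ be an interval, $t\in J$, $0<h\le\max\{h_0,\rho(J)\}$, and $y=\rho(J)/h$. For $1\le k\le n$ and $t'\in J$ (almost every $t'$ if $k=n$),
\begin{equation}\label{derivatives}
\frac{|J|^k}{k!}\,|\partial_t^kP(t')|_{t,h}\le C^n\max\{y,y^n\}.
\end{equation}
If $h$ is a scale and $\vh_h(t)>0$, then
\begin{equation}\label{speed}
\vh(t)\le C^nh\,|P_t(t)|_{t,h}\le C^n\frac{\rho(J)}{|J|}\max\{1,y\}^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac1n\sum_j|\la_j(t')-\la_j(t)|\le\rho(J)$. By the inequality of the arithmetic and geometric means,
\[
|P(t')-P(t)|_{t,h}\le\prod_j\Big(1+\frac{|\la_j(t')-\la_j(t)|}h\Big)-1\le(1+y)^n-1\le2^n\max\{y,y^n\}.
\]
Since $M|J|\le\min\{1,\rho(J)\}$, we also have $M|J|/\min\{h,1\}\le Cy$. So \eqref{derivatives} follows from \eqref{nth} and Lemma \ref{markov}, applied to $P(\cdot,Z)$ for each $Z$. If $\vh_h(t)>0$, then $\vh\le2n\|\Delta_h\la'\|$ at $t$. Thus \eqref{speed} follows from Lemma \ref{perturb} and \eqref{derivatives}.
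\end{proof}

\subsection{Small scales}

\begin{lemma}\label{fine}
If $K$ is large enough, then for every interval $J\subseteq I$,
\[
\sum_{h\le KM|J|}\ell_h(J)\le CnM|J| .
\]
\end{lemma}

\begin{proof}
For $t_0\in\R$ let $T$ be the Taylor polynomial of degree $n-1$ at $t_0$, with roots $\mu$. The polynomial $\hat T(t,Z):=T(t,(t-t_0)Z)$ has degree less than $2n$ in $t$, and its roots are $\hat\mu=\mu/(t-t_0)$. Put $G_{t_0}:=G_{\hat T,2KM}$. By Corollary \ref{G}, $\int_\R G_{t_0}\,dt\le CnKM$.

Let $h\le KM|J|$, so that $h<h_0$, and put $x=h/(KM)\le|J|$. Let $t\in J$ satisfy $\vh_h(t)>0$, and let $x/2<|t-t_0|\le x$. We disregard the null set of pairs $(t,t_0)$ for which $T(t)$ has a multiple root. We have $(t-t_0)\hat\mu'=\mu'-\mu/(t-t_0)$. By \eqref{remainder} and \eqref{pert},
\[
\Big\|\Delta_h\la'-\frac{\Delta_h\la}{t-t_0}\Big\|\le x\|\Delta_h\hat\mu'\|+(C/K)^n(\vh+KM).
\]
Since $\vh\ge nM$ and $n\ge2$, the last term is at most $\vh/(4n)\le\vh_h/2$ if $K$ is large. The partition in \eqref{blocks} is admissible for $G_{t_0}(t)$, because $h/|t-t_0|\le2KM$. Hence $\|\Delta_h\hat\mu'\|\le2G_{t_0}(t)$.

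Now average over $t_0$. The range of $t_0$ has measure $x$ and is symmetric about $t$, so the term $\Delta_h\la/(t-t_0)$ has mean zero. We obtain
\[
\vh_h(t)\le4\int_{x/2<|t-t_0|\le x}G_{t_0}(t)\,dt_0 .
\]
The ranges belonging to different scales are disjoint, and they lie within distance $|J|$ of $J$. Sum over $h$, integrate over $t\in J$, and use Fubini's theorem.
\end{proof}

\subsection{Large scales}

\begin{lemma}\label{coarse}
If $K$ is large enough, the following holds for every interval $J'\subseteq I$ and every scale $h\ge KM|J'|$.
\begin{enumerate}
\item $\ell_h(J')\le Cnh$.
\item If $J$ is an interval with $J'\subseteq J\subseteq I$ and $|J|\ge2|J'|$, then
\[
\ell_h(J')\le Ch\Big(1+\frac{n\log(2+\rho(J)/h)}{\log(|J|/|J'|)}\Big).
\]
\item If $|a_j^{(k)}|\le1$ on $I$ for all $j$ and $1\le k<n$, then $\ell_h(J')\le Ch\log(2h_0/h)\,n/\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
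Let $T=P+e$ be the Taylor polynomial of degree $m$, where $1\le m\le n-1$, at a point of $J'$. Suppose that
\begin{equation}\label{approx}
|e(t)|_{t,h}+|J'|\,|e_t(t)|_{t,h}\le C_1^{-n}\qquad\text{for }t\in J',
\end{equation}
with a sufficiently large absolute constant $C_1$. We claim that then $\ell_h(J')\le Cmh$. By \eqref{pert}, almost everywhere on $J'\cap\{\vh_h>0\}$,
\[
\vh_h\le\|\Delta_h\mu'\|+\vh_h/2+h/|J'| .
\]
If $h<h_0$, then $\|\Delta_h\mu'\|\le2G_{T,h}$ by \eqref{blocks}, and Corollary \ref{G} proves the claim. If $h=h_0$, then $\|\Delta_h\mu'\|\le2|\bar\mu'|$, where $\bar\mu$ is the mean of the roots of $T$. It is a polynomial of degree at most $m$, bounded by $1+h_0$ on $J'$. So its variation on $J'$ is at most $Cm$, and the claim follows again.

By \eqref{remainder}, condition \eqref{approx} holds for $m=n-1$ if $K$ is large. This proves (1), and we now fix $K$. For $m<n-1$, Taylor's formula bounds the left-hand side of \eqref{approx}. In case (2) the bound is $C^n(2+\rho(J)/h)^n(|J'|/|J|)^m$, by \eqref{derivatives}. In case (3) it is $(C/h)^n/m!$, and $m!\ge n^{m/2}$ for $m\ge e\sqrt n$. So it suffices to take
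\[
m=\Big\lceil\frac{Cn\log(2+\rho(J)/h)}{\log(|J|/|J'|)}\Big\rceil\qquad\text{and}\qquad m=\Big\lceil\frac{Cn\log(2h_0/h)}{\log n}\Big\rceil,
\]
respectively. If this number is at least $n-1$, the assertion follows from (1).
\end{proof}

Combining \eqref{rho} with Lemmas \ref{fine} and \ref{coarse} for the interval $I$, we obtain a bound for the total mass.

\begin{corollary}\label{mass}
We have $\rho(I)\le Cn$. If $|a_j^{(k)}|\le1$ on $I$ for all $j$ and $1\le k<n$, then $\rho(I)\le CnM+Cn/\log n$.
\end{corollary}

\section{Estimates near points of high speed}\label{sec:fast}

\subsection{A summation lemma}

Dyadic intervals are half-open subintervals of $[0,1)$. For a dyadic interval $W$ and $t\in W$, let $W'(t)$ be the dyadic interval of length $2^{-n}|W|$ that contains $t$. The stopping rule in the next proof is modeled on Borel's growth lemma from value distribution theory.

\begin{lemma}\label{summation}
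For every dyadic interval $W$ and every $\beta>0$,
\[
\sum_h\ell_h\big(\{t\in W:h\le\beta\rho(W'(t))\}\big)\le C\beta\log(2+1/\beta)\,\rho(W)+CnM|W| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{fine} we need only consider $h>KM|W|$. Let $n_k=\lfloor n/2^k\rfloor$, and let $k_1$ be the first index with $n_{k_1}=0$. For $0\le k\le k_1$ let $W^k(t)\ni t$ be the dyadic interval of length $2^{-n_k}|W|$. Let $k(t)$ be the least $k<k_1$ with $\rho(W^{k+1}(t))\le4\rho(W^k(t))$, and let $k(t)=k_1$ if there is none.

Put $k=k(t)$ and $J'=W^k(t)$. Then $\rho(W'(t))\le4^{-k}\rho(J')$, and
\[
\ell_h(J')\le C2^kh\log(2+\rho(J')/h).
\]
For $k<k_1$ this is Lemma \ref{coarse}(2) with $J=W^{k+1}(t)$, because $n_k-n_{k+1}\ge n/2^{k+2}$. For $k=k_1$ it is Lemma \ref{coarse}(1), because $n<2^{k_1}$. The sum over $h\le\beta4^{-k}\rho(J')$ is at most $C2^{-k}\beta\log(2+4^k/\beta)\rho(J')$. For fixed $k$ the distinct intervals $J'$ are disjoint. Summing over them and over $k$ proves the lemma.
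\end{proof}

\subsection{Intervals of slow growth}

\begin{lemma}\label{slow}
There are an absolute integer $l\ge1$ and $c>0$ with the following property. Let $J'\subseteq J\subseteq I$ be intervals with
\[
|J'|=2^{-ln}|J|,\qquad\rho(J)\le2^{3l/2}\rho(J'),\qquad nM|J'|\le c\rho(J').
\]
Then there is a scale $h$ with $c\rho(J)\le h\le\rho(J)$ and $\ell_h(J')\ge ch$.
\end{lemma}

\begin{proof}
We use \eqref{rho} for $E=J'$. By \eqref{speed} and \eqref{sum}, and since $n-3/2\ge n/4$,
\[
\sum_{h>\rho(J)}\ell_h(J')\le C^n2^{-ln}\rho(J)\le(C2^{-l/4})^n\rho(J').
\]
Fix $l$ so that this is at most $\rho(J')/16$. By Lemma \ref{coarse}(2), the scales with $KM|J'|<h\le\epsilon\rho(J)$ contribute at most $C\epsilon\log(1/\epsilon)\rho(J)$ to $\sum_h\ell_h(J')$. Fix $\epsilon$ so small that this is at most $\rho(J')/16$. By Lemma \ref{fine}, the scales $h\le KM|J'|$ and the term $nM|J'|$ together give at most $\rho(J')/8$ if $c$ is small. So the boundedly many scales with $\epsilon\rho(J)<h\le\rho(J)$ contribute at least $\rho(J')/4\ge2^{-3l/2}\rho(J)/4$.
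\end{proof}

\subsection{A gap between points of high speed}

The next lemma says that, if $\rho(J)$ is not much larger than \eqref{speed} requires, then two points of high speed in $J$ are either very close or far apart.

\begin{lemma}\label{gap}
There is an absolute constant $\theta_0>0$ with the following property. Let $J\subseteq I$ be an interval, $t_1,t_2\in J$, $h,\tau>0$, and $0<\theta\le\theta_0$. Assume that
\[
|P_t(t_i)|_{t_i,h}\ge1/\tau\quad(i=1,2),\qquad\theta\rho(J)\le h\,(|J|/\tau)^{1/n}.
\]
Then $|t_1-t_2|\le\theta^{-7n}\tau$ or $|t_1-t_2|\ge\theta^{14n}|J|$.
\end{lemma}

\begin{proof}
We only use \eqref{derivatives}, with $\rho(J)$ in place of $h$. Rescale $t$ and $Z$ so that $|J|$ and $\rho(J)$ become the units of length. Then $\tau\le(h/\theta)^n$, and with $\om:=\om_{t_1,1}$ we have
\begin{equation}\label{Ptt}
|P_t(t,Z)|+|\partial_t^2P(t,Z)|\le C^n\om(Z)\qquad\text{for a.e. }t\in J\text{ and all }Z .
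\end{equation}
Write $|t_1-t_2|=x^n$, and suppose that $\theta^{-7}\tau^{1/n}<x<\theta^{14}$. By \eqref{Ptt}, $1/\tau\le C^n\max\{1,1/h\}^n$. For small $\theta_0$ this forces
\begin{equation}\label{hx}
h\le C\tau^{1/n}\le C\theta^7x\le x .
\end{equation}
Choose $z_i$ with $|P_t(t_i,z_i)|\ge\om_{t_i,h}(z_i)/\tau$, and put $\Omega=\om(z_1)$. Since $\om_{t_1,h}\ge h^n\om$,
\begin{equation}\label{lower}
|P_t(t_1,z_1)|\ge\theta^n\Omega .
\end{equation}
By \eqref{Ptt} we also have $\om_{t_i,h}(z_i)\le(Ch/\theta)^n\om(z_i)$. So \eqref{jensen} gives
\begin{equation}\label{flat}
\max_{D(z_i,y)}|P(t_i)|\le(Cy/\theta)^n\om(z_i)\qquad\text{for all }y\ge h .
\end{equation}
We will show that $z_1$ and $z_2$ are so close that \eqref{flat} contradicts \eqref{lower}.

By \eqref{Ptt}, $|P(t_1)-P(t_2)|\le(Cx)^n\om$. With \eqref{flat} and \eqref{jensen} this gives $\om_{t_1,x}(z_i)\le(Cx/\theta)^n\om(z_i)$ for $i=1,2$. If $k$ roots of $P(t_1)$ lie outside $D(z_i,1)$, the left-hand side is at least $x^{n-k}\om(z_i)$. Since $x<\theta^{14}$, it follows that $k<n/2$. So the discs $D(z_i,1)$ contain a common root, and $|z_1-z_2|\le2$. In particular, $\om\le C^n\Omega$ on both discs $D(z_i,2)$.

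Now let $y=\max\{h,x^{3/2}\}$, $k=\lfloor n/2\rfloor$, and $B=\partial_Z^kP(t_1)/k!$. The degree $N=n-k$ of $B$ lies between $n/2$ and $2n/3$, so $x^n\le y^N$. Apply Cauchy's estimates to $P(t_i)$ on $D(z_i,2y)$, and to $P(t_1)-P(t_2)$ on $D(z_2,2)$. We get
\begin{equation}\label{B1}
\max_{D(z_i,y)}|B|\le C^n(\theta^{-n}y^N+x^n)\,\Omega\le(C/\theta)^ny^N\Omega,\qquad i=1,2 .
\end{equation}
By \eqref{jensen}, the moduli of the Taylor coefficients of $P(t_1)$ at $z_1$ add up to at least $\Omega$. By \eqref{flat} and \eqref{hx}, those of order less than $k$ are at most $(C/\theta)^nh^{n/2}\Omega\le\Omega/(2n)$. So one of order at least $k$ has modulus at least $\Omega/(2n)$, whence
\begin{equation}\label{B2}
\max_{D(z_1,1)}|B|\ge\Omega/(2n).
\end{equation}
For every $z\in\C$ we have
\[
\max\{y,|z_1-z|\}\,\max\{y,|z_2-z|\}\ge\tfrac1{32}\,y\,|z_1-z_2|\max\{1,|z_1-z|\}^2,
\]
as one sees by treating $|z_1-z|\le4$ and $|z_1-z|>4$ separately. Multiply these inequalities over the roots $z$ of $B$, and apply \eqref{jensen} to $B$ divided by its leading coefficient. This gives
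\[
\max_{D(z_1,y)}|B|\cdot\max_{D(z_2,y)}|B|\ge(c\,y\,|z_1-z_2|)^N\max_{D(z_1,1)}|B|^2 .
\]
By \eqref{B1} and \eqref{B2} we conclude that $|z_1-z_2|\le C\theta^{-4}y$.

Now \eqref{flat} gives $|P(t_i,z_1)|\le(C\theta^{-5}y)^n\Omega$ for both $i$. Also $y/x\le C\theta^7$, by \eqref{hx} and $x<\theta^{14}$. Taylor's formula and \eqref{Ptt} yield
\[
|P_t(t_1,z_1)|\le(C\theta^{-5}y/x)^n\Omega+(Cx)^n\Omega\le(C\theta^2)^n\Omega .
\]
For small $\theta_0$ this contradicts \eqref{lower}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{invariant}}\label{sec:proof}

Both theorems follow from Corollary \ref{mass} and the next proposition. We prove the proposition in Steps 1--3 and remove the assumptions of Section \ref{sec:scales} in Step 4.

\begin{proposition}\label{reverse}
Under the assumptions of Section \ref{sec:scales}, $\rho(E)\le C\rho(I)\,|E|^{1/n}$ for every measurable set $E\subseteq I$.
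\end{proposition}

\subsection*{Step 1: Stopping intervals}

We use a Calder\'on--Zygmund decomposition. Let $r_0$ be the power of two with $\rho(I)\le r_0<2\rho(I)$, and let $r_a=2^{a(n-1)}r_0$ for integers $a\ge0$. Note that $nM\le r_0$. Let $\cW_a$ be the family of maximal dyadic intervals $W$ with $\rho(W)>r_a|W|$. They satisfy
\begin{equation}\label{CZ}
\rho(W)\le2r_a|W|,\qquad nM|W|\le2^{-a}\rho(W).
\end{equation}
Put
\[
f(a):=2^a\sum_{W\in\cW_a}\rho(W)\le2^ar_0 .
\]
It suffices to prove that $f(a)\le Cr_0$ for all $a$. Indeed, $\rho(E)\le r_a|E|+2^{-a}f(a)$, and we may choose $a$ with $2^a\le|E|^{-1/n}<2^{a+1}$.

Let $a_0$ be a large absolute integer, to be fixed in Step 3. Until then, the constants $C,c$ do not depend on $a_0$. Let $m\ge2a_0$ and define
\[
F_h:=\{t\in[0,1):\vh_h(t)>0,\ \vh(t)>r_{m-2}\}.
\]
At least half of the mass of each $W\in\cW_m$ lies in the set where $\vh+nM>r_m/2$. On this set $\vh>r_{m-2}\ge nM$. So, by \eqref{sum},
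\begin{equation}\label{fm}
f(m)\le8\cdot2^m\sum_h\ell_h(F_h).
\end{equation}

Let $t\in F_h$, and put $H:=2^mh$ and $a_1:=\lceil2m/3\rceil$. For $a\le a_1$ the point $t$ lies in some $W\in\cW_a$. We denote the corresponding interval $W'(t)$ by $W_a'(t)$. By \eqref{CZ}, $\rho(W_a'(t))\le2^{n+1}r_a|W_a'(t)|$. So \eqref{speed} gives $2^{m-a}\le C\max\{1,\rho(W_a'(t))/h\}$. Since $m-a$ is large, this means that
\begin{equation}\label{Wa}
\rho(W_a'(t))\ge c\,2^{-a}H,\qquad\text{and hence}\qquad|W_a'(t)|\ge c^n2^{-an}H/r_0 .
\end{equation}
Let $J_b(t)$ be the dyadic interval containing $t$ of length
\[
2^{-bn}H/r_0=2^{(m-b)n}h/r_m .
\]
By \eqref{Wa} there is an absolute integer $b_0$ such that $J_b(t)$ is defined and contained in $W_a'(t)$ whenever $b\ge a+b_0-1$. Applied to $J_b(t)$, the inequality \eqref{speed} gives $2^{(m-b)n}\le C^n\max\{y,y^n\}$ with $y=\rho(J_b(t))/h$. Hence
\begin{equation}\label{Jb}
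\rho(J_b(t))\ge c\,2^{-b}H=c\,r_b\,|J_b(t)|\qquad\text{if }b\le m-C .
\end{equation}

Let $\eta=10^{-3}$. The \emph{type} of the pair $(t,h)$ is the least $a$ with $a_0\le a<a_1$ and
\[
\rho(W_{a+1}'(t))<2^{-(1-\eta)(a+1)}H .
\]
If there is no such $a$, the type is $a_1$. Put $\epsilon_a=2^{-\eta a}$ for $a>a_0$, and let $\epsilon_{a_0}=C\ge1$. By the minimality of the type, or by \eqref{Wa} if $a=a_0$, a pair of type $a$ satisfies
\begin{equation}\label{type1}
2^{-a}H\le\epsilon_a\,\rho(W_a'(t)).
\end{equation}
If $a<a_1$, it also satisfies
\begin{equation}\label{type2}
\rho(J_b(t))\le2^{-(1-\eta)a}H\qquad\text{for }b\ge a+b_0 .
\end{equation}
Let $F_h^a$ be the set of $t\in F_h$ for which $(t,h)$ has type $a$.

\subsection*{Step 2: The contribution of one type}

We prove that
\begin{equation}\label{claim}
2^m\sum_h\ell_h(F_h^a)\le Ca^2\epsilon_af(a),\qquad a_0\le a\le a_1 .
\end{equation}

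\subsubsection*{The case $a=a_1$}
By \eqref{type1} we may apply Lemma \ref{summation}, with $\beta=2^{a-m}\epsilon_a$, to each $W\in\cW_a$. In view of \eqref{CZ}, the left-hand side of \eqref{claim} is at most $C(m\epsilon_a+2^{m-2a})f(a)$. Since $m\le3a/2$, this proves \eqref{claim}.

\subsubsection*{The case $a<a_1$}
Now $a<2m/3$. Put $b_1=\lceil1.1a\rceil$, let $t\in F_h^a$, and write $J_b=J_b(t)$. We first show that
\begin{equation}\label{cost}
\ell_h(F_h\cap J_{b_1})\le Ch .
\end{equation}
By \eqref{speed}, all $t'\in F_h$ satisfy $|P_t(t')|_{t',h}\ge1/\tau$ with $\tau=C^nh/r_m$. For $J=J_{a+b_0}$ we have $h(|J|/\tau)^{1/n}=c\,2^{-a}H$. So, by \eqref{type2}, Lemma \ref{gap} applies to $J$ with $\theta=2^{-2\eta a}$, provided that $a_0$ is large. Moreover, $|J_{b_1}|<\theta^{14n}|J|$. Hence all points of $F_h\cap J_{b_1}$ are within $\theta^{-7n}\tau$ of $t$. They therefore lie in an interval $J'\subseteq J_{b_1}$ with $|J'|\le2^{an/10}h/r_m$. For large $a_0$ we have
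\[
KM|J'|\le h,\qquad|J_{b_1}|/|J'|\ge2^{mn/10},\qquad\rho(J_{b_1})/h\le2^m .
\]
So \eqref{cost} follows from Lemma \ref{coarse}(2).

Next we show that
\begin{equation}\label{charge}
H\le C\sum_{0\le i\le3a/2}2^i\,\ell_{2^{-i}H}(J_{b_1}).
\end{equation}
Let $l$ be as in Lemma \ref{slow}. Among $b_1,b_1+l,b_1+2l,\dots$ there is $b\le1.4a$ with $\rho(J_b)\le2^{3l/2}\rho(J_{b+l})$. Indeed, suppose not, and let $b_2$ be the first member of the sequence exceeding $1.4a$. Then $b_2\le\frac{14}{15}m+l$, so \eqref{Jb} and \eqref{type2} give
\[
c\,2^{-b_2}H\le\rho(J_{b_2})\le2^{-3(b_2-b_1)/2}\,2^{-(1-\eta)a}H .
\]
This implies $0.7a\le(0.65+\eta)a+C$, which is false for large $a_0$. By \eqref{Jb} we also have $nM|J_{b+l}|\le C2^{-a_0}\rho(J_{b+l})$. Thus Lemma \ref{slow} applies to $J_{b+l}\subseteq J_b$. It yields a scale $h'$ with $c\,2^{-1.4a}H\le h'\le H$ and $\ell_{h'}(J_{b_1})\ge ch'$. This proves \eqref{charge}.

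We now sum these estimates. For fixed $h$ the distinct intervals $J_{b_1}(t)$, $t\in F_h^a$, are disjoint and cover $F_h^a$. Let $Y_h$ be their union. By \eqref{cost} and \eqref{charge},
\[
2^m\ell_h(F_h^a)\le C\sum_{0\le i\le3a/2}2^i\,\ell_{2^{m-i}h}(Y_h).
\]
Since $J_{b_1}(t)\subseteq W_a'(t)$, every $t'\in Y_h$ lies in some $W\in\cW_a$, and by \eqref{type1} it satisfies $2^{m-i}h\le2^{a-i}\epsilon_a\rho(W'(t'))$. For each $i$ we apply Lemma \ref{summation} with $\beta=2^{a-i}\epsilon_a$, and note that $\log(2+1/\beta)\le Ca$. Using \eqref{CZ}, we obtain
\begin{align*}
2^m\sum_h\ell_h(F_h^a)&\le C\sum_{0\le i\le3a/2}2^i\big(a\,2^{a-i}\epsilon_a+2^{-a}\big)\sum_{W\in\cW_a}\rho(W)\\
&\le C\big(a^2\epsilon_a+2^{-a/2}\big)f(a).
\end{align*}
This proves \eqref{claim}.

\subsection*{Step 3: End of the proof of Proposition \ref{reverse}}

By \eqref{fm} and \eqref{claim}, for $m\ge2a_0$,
\[
f(m)\le C_2\,a_0^2f(a_0)+C_2\sum_{a_0<a<m}a^22^{-\eta a}f(a),
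\]
where $C_2$ does not depend on $a_0$. Fix $a_0$ so large that the requirements above are met and $C_2\sum_{a>a_0}a^22^{-\eta a}\le1/2$. Since $f(a)\le2^ar_0$ for all $a$, induction on $m$ gives $f(m)\le\max\{4^{a_0},2C_2a_0^22^{a_0}\}\,r_0$. Proposition \ref{reverse} is proved. \qed

\subsection*{Step 4: End of the proof of the theorems}

We first allow multiple roots. Let $P$ satisfy \eqref{standing} on $[0,1]$, with all roots in $D(0,1/2)$. The pairs $(b,b')\in\C^2$ for which $P(t,Z)+bZ+b'$ has a multiple root for some $t$ form the image of $[0,1]\times\C$ under the $C^1$-map $(t,z)\mapsto(-P_Z,zP_Z-P)$. This is a null set. So we may apply Proposition \ref{reverse} and Corollary \ref{mass} along a sequence $(b,b')\to0$. The corresponding systems of roots are bounded and have equi-integrable derivatives. A subsequence converges uniformly to a system of roots of $P$, and the derivatives converge weakly in $L^1$. By lower semicontinuity,
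\begin{equation}\label{unit}
\int_E\Phi\,dt\le Cn^{3/2}|E|^{1/n}.
\end{equation}
If in addition $|a_j^{(k)}|\le1$ for $1\le k<n$ and $M\le e/n$, then \eqref{unit} holds with $n^{3/2}/\log n$ in place of $n^{3/2}$.

To prove Theorem \ref{invariant}, dilate $Z$ so that $R=1/2$, and cut $I$ into $K$ equal pieces. After rescaling to $[0,1]$, each piece satisfies \eqref{standing} with $M=1/K$. Adding the estimates \eqref{unit} gives \eqref{inv}.

To prove Theorem \ref{main}, we may assume that $|I|\ge1$. Otherwise we extend the $a_j$ to an interval of length $1$ by their Taylor polynomials at an endpoint, which multiplies $A$ by at most $e$. Dilate $Z$ so that $A=1/4$. Then the roots are bounded by $2\max_j|a_j|^{1/j}\le1/2$, and the derivatives of the $a_j$ up to order $n$ are bounded by $1$. Cut $I$ into $N=\lceil K|I|\rceil$ equal pieces $I_i$. Their length lies between $1/(2K)$ and $1/K$. After rescaling, each piece satisfies \eqref{standing} with $M=(n!)^{-1/n}/K\le e/n$. So the improved form of \eqref{unit} and H\"older's inequality give
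\[
\int_E\Phi\,dt\le C\frac{n^{3/2}}{\log n}\sum_i|E\cap I_i|^{1/n}\le C\frac{n^{3/2}}{\log n}\,N^{1-1/n}|E|^{1/n}.
\]
This is \eqref{bound}. \qed

\section{Optimality and proof of Theorem \ref{constants}}\label{sec:examples}

\subsection{A long curve in a small disc}

We use Hilbert's curve with gaps inserted, as in Osgood's curves of positive area \cite{Osgood}.

\begin{lemma}\label{curve}
For $N\ge\Lambda\ge1$ there is a $C^{1,1}$-curve $\Gamma:[0,N]\to\C$ with $|\Gamma'|=1$, $\Lip(\Gamma')\le4/\Lambda$, $|\Gamma|\le C\sqrt{\Lambda N}$, and
\begin{equation}\label{separated}
|\Gamma(s)-\Gamma(t)|\ge c\min\{|s-t|,|s-t|^{1/4}\}.
\end{equation}
\end{lemma}

\begin{proof}
We construct lattice paths $\Gamma_k$ in $[0,s_k]^2$ from $(0,0)$ to $(s_k,0)$. Let $\Gamma_0$ be a unit segment. Given $\Gamma_k$, put $s=s_k$, $g=\lceil2^{k/2}\rceil\le s$, and $s_{k+1}=2s+g$. The path $\Gamma_{k+1}$ passes through the points
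\begin{gather*}
(0,0),\ (0,s),\ (0,s+g),\ (s,s+g),\\ (s+g,s+g),\ (2s+g,s+g),\ (2s+g,s),\ (2s+g,0).
\end{gather*}
Its seven pieces are alternately congruent copies of $\Gamma_k$, placed in the four corner squares of side $s$, and segments of length $g$. Then $s_k\asymp2^k$, and $\Gamma_k$ has length $\asymp4^k$.

We claim that the arc between two lattice points $x,y$ of the path has length at most $C_3|x-y|^4$, with $C_3$ absolute. For points in the same piece this follows by induction. For points in consecutive pieces with common endpoint $v$, it follows from $|x-y|^2\ge|x-v|^2+|y-v|^2$. In all other cases $|x-y|^4\ge g^4\ge4^k$, which suffices if $C_3$ is large.

Round off the corners by quarter circles of radius $1/4$, and parameterize by arc length. Then \eqref{separated} holds for large $|s-t|$ by the claim. It holds for bounded $|s-t|$ because the path is simple and has only finitely many local shapes. Truncating a path with $4^k\asymp N$ settles the case $\Lambda=1$. In general take $t\mapsto\Lambda\Gamma(t/\Lambda)$, where $\Gamma$ has length $N/\Lambda$.
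\end{proof}

\subsection{A fast root of a pencil}

\begin{proposition}\label{pencil}
For each $n\ge2$ there is a monic polynomial $P(s,Z)$ of degree $n$ with the following properties. Its coefficients $a_j$ are affine in $s$, are bounded by $1$ on $[-1,1]$, and vanish for $j<n/2$. It has a $C^1$-root $\la$ with $|\la'|\ge c\sqrt n$ on $[-1,1]$.
\end{proposition}

\begin{proof}
For bounded $n$ take $Z^n-(s+2)/3$. So let $n$ be large. We approximate the inverse of the curve $\Gamma$ of Lemma \ref{curve} by a rational function, using inverse distance weights as in Shepard's interpolation \cite{Shepard}. Let $N$ be an integer and put
\[
u_j(Z):=\frac{Z-\Gamma(j)}{\Gamma'(j)}\quad(0\le j\le N),\qquad F(t,Z):=\sum_{j=0}^N(j+u_j-t)\prod_{k\ne j}u_k^{10}.
\]
Fix $t\in[0,N]$, and let $i$ be a nearest integer. Put $Z=\Gamma(t)+\Gamma'(t)\zeta$ with $|\zeta|\le\epsilon$, where $\epsilon$ is a small absolute constant. By \eqref{separated}, $|u_j|\ge c|t-j|^{1/4}$ for $j\ne i$. With $\Theta:=\prod_{k\ne i}u_k^{10}$ we have
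\[
\frac F\Theta=\sum_j(j+u_j-t)\Big(\frac{u_i}{u_j}\Big)^{10},\qquad\frac{F_t}\Theta=-\sum_j\Big(\frac{u_i}{u_j}\Big)^{10}.
\]
The terms with $j\ne i$ are $O(|t-j|^{-3/2})$. Moreover, $u_j=t-j+\zeta+O((1+|t-j|)^2/\Lambda)$. Hence, as $\Lambda\to\infty$, uniformly in $N$, $t$ and $\zeta$,
\[
\frac F\Theta=\zeta\Psi+o(1),\qquad\frac{F_t}\Theta=-\Psi+o(1),\qquad\Psi:=1+\sum_{j\ne i}\Big(\frac{t-i+\zeta}{t-j+\zeta}\Big)^{10}.
\]
The functions $\Psi$ are uniformly bounded for $|\zeta|\le1/4$, and $\Psi(0)\ge1$. So we may choose $\epsilon$ such that $|\Psi|\ge1/2$ for $|\zeta|\le\epsilon$. Then we fix $\Lambda$ so that both errors are at most $\epsilon/16$.

Choose $L=C\sqrt N$ so that $|\Gamma|+\epsilon\le L/2$. The points $\Gamma(k)$, $k\ne i$, have distance at least $c$ from each other and from $Z$. So the $k$th nearest of them has distance at least $c\sqrt k$ from $Z$, and therefore $|\Theta|\ge c^NL^{10N}$. The polynomial $Y\mapsto L^{-10N}F(t,LY)$ has degree at most $10N+1$, and its coefficients are bounded by $C^N$. Let $N=\lfloor c_1n\rfloor$ with a small absolute constant $c_1>0$, and define
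\[
\tilde P(t,Y):=Y^n+2^{-n/2}L^{-10N}F(t,LY).
\]
Its coefficients $a_j$ are affine in $t$, are bounded by $1$ on $[0,N]$, and vanish for $j<n/2$.

For $|\zeta|\le\epsilon$ the function $2^{n/2}L^{10N}\tilde P(t,Z/L)/\Theta$ differs from $F/\Theta$ by at most $2^{-n/2}c^{-N}\le\epsilon/16$. By Rouch\'e's theorem it has exactly one zero $Z(t)$ in $D(\Gamma(t),\epsilon)$. This zero is simple and lies in $D(\Gamma(t),\epsilon/2)$, so it is a $C^1$-function of $t$. At this zero the $Z$-derivative of the function is at most $C$ in modulus, by Cauchy's estimate, while $|F_t/\Theta|\ge1/4$. Hence $|Z'(t)|\ge c$. Finally substitute $t=N(1+s)/2$. The root $Z(t)/L$ then has speed at least $cN/L\ge c\sqrt n$.
\end{proof}

\subsection{Proof of Theorem \ref{constants}}

\subsubsection*{Upper bounds}
Write \eqref{bound} as $\int_E\Phi\le B|E|^{1/n}$. Taking $E=\{\Phi>r\}$ gives the bound for $C_w(n)$. The decreasing rearrangement $\Phi^*$ satisfies $\int_0^s\Phi^*\le Bs^{1/n}$, and hence $\Phi^*(s)\le Bs^{1/n-1}$. Since the weight $s^{(1/n-1)(p-1)}$ is non-increasing, Hardy's lemma yields
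\[
\int_I\Phi^p\le B^{p-1}\int_0^{|I|}s^{(1/n-1)(p-1)}\Phi^*(s)\,ds\le\frac{B^p}n\int_0^{|I|}s^{\ve/n-1}ds=\frac{B^p|I|^{\ve/n}}\ve .
\]
As $\ve/(np)+1-1/n=1/p$, the upper bounds for $C(n,p)$ and $C_\Sigma(n,p)$ follow.

\subsubsection*{Lower bounds}
Let $I=(-1,1)$, and let $\Ch_d$ be the Chebyshev polynomial of degree $d$, where $1\le d<n$. It satisfies $|\Ch_d'|\ge d\,(1-\Ch_d^2)^{1/2}$ on $I$. We consider two examples.

First substitute $s=\Ch_d(t)$ in Proposition \ref{pencil}. Since $|\Ch_d'|\ge d/2$ on a set of measure at least $c$, we get a continuous root with
\begin{equation}\label{ex1}
|\la'|\ge c\,d\sqrt n\qquad\text{on a set of measure at least }c .
\end{equation}

Next take $Z^n=\Ch_d(t)$. All $n$ roots have the same speed. There are $d$ disjoint intervals which $\Ch_d$ maps monotonically onto $(0,1/2)$, and $|\Ch_d'|\ge1/2$ on them. Since $d^{p-1}\le n^{p-1}\le2$, we obtain
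\begin{equation}\label{ex2}
\|\la_j'\|_{L^p(I)}\ge c\,\Big(\frac d{n^p}\int_0^{1/2}s^{\ve/n-1}ds\Big)^{1/p}\ge c\,d\,\ve^{-1/p}.
\end{equation}

In both examples the $a_j$ are polynomials of degree at most $d$, bounded by $1$ on $I$, and $a_j=0$ for $j<n/2$. Take $d=\lfloor n/(2\log n)\rfloor$. By Markov's inequality, $\|a_j\|_{C^{n-1,1}}\le d^{2d}\le e^n$, so $A\le e^2$. Now \eqref{ex1} and \eqref{ex2} give all the lower bounds in Theorem \ref{constants}. \qed

\medskip

With $d=n-1$ both examples satisfy the assumptions of Theorem \ref{invariant} with $R=2$. By \eqref{ex1}, the first has a root of length at least $cn^{3/2}$. By \eqref{ex2}, the roots of the second have total length at least $cn^2$. This proves the optimality claims made after Theorem \ref{invariant}.

\end{document}
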